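# Transport by wandering resonances: an exact diffusion limit for chaotic Hamiltonian systems with stochastic frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchet and Woillez studied Hamiltonian systems whose resonances are displaced by slow random frequencies. They derived an averaged equation in the integrable case, and proposed a local diffusion model with numerically measured widths in the chaotic case. We prove an exact transport law for their chaotic system in the limit of narrow resonances. For a typical realization of the noise, the momentum converges to an explicit diffusion. Each cluster of resonances enters through one number, an effective width given by a variational formula. No ergodicity or mixing is assumed, and separatrix crossings and overlaps between clusters are allowed. We show that the local diffusion model has the same limit when its widths are the effective ones. We also construct the white noise limit of that model, which had been left open.

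## 1 Introduction

A resonance moves in phase space when the frequencies that define it change. If they are driven by other chaotic degrees of freedom, as in secular celestial mechanics, this motion is random. It can carry orbits across barriers that the frozen dynamics never crosses. Bouchet and Woillez [1] studied this effect for

$$\dot x=\epsilon^{-1}J\nabla H(x,\nu(t)),\tag{1}$$

where $\nu$ is a diffusion process. For integrable $H$, away from separatrices, they derived a stochastic equation for the action. For chaotic $H$ they identified two mechanisms, noise driven transport in regular regions and migration with the chaotic regions. Their *local diffusion model* keeps only the second, by replacing each chaotic region with an interval of instantaneous mixing. The model was supported by simulations but was not derived from (1).

Averaging theory describes limits of fast flows through their first integrals [2], and general versions are now available [3, 4]. It gives no closed equation for the momentum in a mixed phase space, whose ergodic decomposition is unknown. A closed equation has been proved for a dense spectrum of random waves [5], where trapping plays no role. For the trapping regime there are physical kinetic theories [6, 7], the latter taking self-averaging and independence of successive kicks as assumptions. We know of no transport theorem for the chaotic system of [1].

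We prove one for clusters of resonances of small width $\delta$. If the centre of cluster $j$ is an Ornstein–Uhlenbeck process with variance $\sigma_j^2$ and stationary density $\mu_j$, then on the time scale $1/\delta$ the momentum density obeys

$$\partial_t\rho=\partial_p(D\,\partial_p\rho),\qquad D(p)=\sum_j\sigma_j^2\,w_j\,\mu_j(p).\tag{2}$$

The effective width $w_j$ accounts for both mechanisms, which turn out to be of the same order.

Section 2 defines $w_j$ and computes it for the pendulum. Section 3 proves (2) and compares it with the local diffusion model. Technical proofs are in the appendices. We borrow variational principles from convection–diffusion theory [8], the forward–backward martingale estimate of Lyons and Zheng (see [9]), and the use of two particles to prove self-averaging [10]. The new ingredient is a corrector that remains valid when independent clusters pass through each other.

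## 2 The effective width of a resonance

### 2.1 Formulation of the problem and theoretical results

Angles belong to $\mathbb T=\mathbb R/2\pi\mathbb Z$, and integrals over angles are normalized. We write $\langle y\rangle=(1+y^2)^{1/2}$.

A *cluster* is a nonzero function $V\in C^\infty(\mathbb T^2)$ with $\int V\,d\theta=0$, together with a frequency $\Omega\neq0$. In the frame moving with it, the Hamiltonian is $y^2/2+V(\theta,\phi)$ with $\dot\phi=\Omega$. This system is chaotic in general. Displacements of the cluster act as noise on $y$, which leads to the operators

$$X=y\,\partial_\theta+\Omega\,\partial_\phi-V_\theta\,\partial_y,\qquad \mathcal A=kX+\partial_y^2\tag{3}$$

on $\mathbb R\times\mathbb T^2$. The number $k>0$ is the ratio of the diffusion time to the libration time. For the pendulum, $\mathcal A$ is the kinetic operator of [6]. We use $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2(\mathbb R\times\mathbb T^2)$.

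Far from the cluster there is an approximate invariant

$$I=y+V/y+a_2/y^2+a_3/y^3,\qquad XI=O(y^{-3}).$$

Here $a_2,a_3$ are the solutions with zero $\theta$-mean of $\partial_\theta a_2=-\Omega V_\phi$ and $\partial_\theta a_3=-\Omega\partial_\phi a_2-VV_\theta$.

Let $\mathcal S$ be the set of smooth functions $f$ that equal $I$ for large $|y|$ and satisfy $\int Xf\,dy\equiv0$. It is not empty (Appendix A), and we fix $f_0\in\mathcal S$. For $f\in\mathcal S$ put

$$\xi_f=1-f_y,\qquad Bf=\int_{-\infty}^yXf\,dy',\qquad r_f=kBf-\xi_f .$$

These functions are $O(y^{-2})$, and $\mathcal Af=\partial_yr_f$. The *size* $\Lambda(f)$ is $\|f-f_0\|_{C^3}$ plus the largest $|y|$ in the support of $f-f_0$. The *effective width* is

$$w(k)=\inf_{f\in\mathcal S}\left(\|\xi_f\|^2+k^2\|Bf\|^2\right).\tag{4}$$

**Proposition 1.**

(a) *For every $k>0$, $\inf_{\mathcal S}\|r_f\|=0$. Every $f\in\mathcal S$ satisfies*
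$$\big|\,\|\xi_f\|-w(k)^{1/2}\big|\le\|r_f\|,\qquad \int Bf=(\xi_f,Bf).$$

(b) *The function $w$ is positive, nondecreasing and bounded. Its limit is*
$$w(\infty)=\min\left\{\|1-f_y\|^2:\ f\in L^2_{\rm loc},\ Xf=0\right\}.\tag{5}$$

(c) *There is an absolute constant $N$ such that, for large $k$, some $f\in\mathcal S$ has $\Lambda(f)\le k^N$ and $\|r_f\|\le C/\log k$.*

The proof is in Appendices A and B. Formula (5) is of the type known for eigenvalue problems with large drift [11].

A first integral is constant on each ergodic component of positive measure, so $f_y=0$ almost everywhere on it. Hence $w(\infty)$ is at least the total measure of these components.

### 2.2 Application to the pendulum

Take $V=A\cos\theta$ with $A>0$. Averaging over $\phi$ does not increase the functional in (5). We may therefore take $f$ to be a function $F(E)$ of the energy $E=y^2/2+A\cos\theta$ in each of the three regions bounded by the separatrix.

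In the libration region $f$ is even in $y$, so the minimum is the area $8\sqrt A/\pi$, attained for constant $f$.

In the upper rotation region let $\mathcal I(E)=\int y\,d\theta$ be the action. The functional is $\int(\mathcal I'-2F'+\mathcal IF'^2)\,dE$, which is minimal for $F'=1/\mathcal I$. The lower region is symmetric, and the three minimizers join continuously. With $d=\mathcal I\mathcal I'-1$ we obtain

$$w(\infty)=\frac{8\sqrt A}{\pi}+2\int_{4\sqrt A/\pi}^\infty\frac{d}{1+d}\,d\mathcal I
=4\sqrt A\left[1-\int_0^1\Big(\frac{\pi}{2\mathsf E(x)}-1\Big)\frac{dx}{x^2}\right],\tag{6}$$

where $\mathsf E$ is the complete elliptic integral of the second kind. The bracket is the constant $0.69$ of neoclassical transport theory [12], so $w(\infty)\approx2.76\sqrt A$.

The first term in (6) is migration with the resonance, and it needs no chaos. In the second, $d$ is the orbit average of $(1-y\mathcal I')^2$, the squared derivative of the action with respect to the centre of the resonance. This is the diffusion coefficient in the integrable result of [1]. Thus (6) adds up the two mechanisms across the separatrix.

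## 3 The chaotic case

### 3.1 Formulation of the model

Given clusters $(V_j,\Omega_j)$, $1\le j\le n$, we consider (1) with

$$H=\frac{p^2}{2}+\delta^2\sum_jV_j(q-\lambda_j,\phi_j),\qquad \dot\lambda_j=\frac{\nu_j}{\epsilon},\qquad\dot\phi_j=\frac{\delta\,\Omega_j}{\epsilon},\tag{7}$$

$$d\nu_j=-(\nu_j-\nu_j^*)\,dt+\sqrt2\,\sigma_j\,dW_j .$$

The $W_j$ are independent, and $\mu_j$ is the Gaussian density with mean $\nu_j^*$ and variance $\sigma_j^2>0$.

The four-wave system of [1], with its frequency differences at their equilibrium values, is the case $n=2$, $\delta=1$, $V_j=\cos\theta+\cos(\theta+\phi)$, $\Omega_j=0.1$. Dividing $p$, $\nu$, $\sigma$ and $\epsilon$ by $\delta$ reduces (7) to $\delta=1$. So small $\delta$ means that the resonances are narrow compared with their excursions.

The frequencies are stationary, and the initial phases $\lambda_j,\phi_j$ are independent and uniform. Together they form the *environment* $\omega$, which determines the time-dependent Hamiltonian. The initial point $(p,q)$ is independent of $\omega$ and has a fixed density $\rho_0$. We consider the limit

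$$\delta\to0,\qquad \kappa:=\delta^3/\epsilon\to\kappa_0\in(0,\infty],\qquad \kappa\le\delta^{-\gamma},\tag{8}$$

where $\gamma>0$ is a small absolute constant. We define $D$ by (2), with $w_j$ the effective width of cluster $j$ at $k=\kappa_0/\sigma_j^2$.

We now measure time in units of $1/\delta$. Put

$$\theta_j=q-\lambda_j,\quad y_j=\frac{p-\nu_j}{\delta},\quad \partial_j=\partial_{\nu_j},\quad \operatorname{div}_jg=\mu_j^{-1}\partial_j(\mu_jg),\quad F=\sum_jV_j',$$

where $V_j'=\partial_\theta V_j$. The process $(p,\theta,\phi,\nu)$ has generator $\mathcal L=\kappa\delta^{-3}Y+\delta^{-1}L$, with

$$Y=\sum_j(y_j\partial_{\theta_j}+\Omega_j\partial_{\phi_j})-\delta F\partial_p,\qquad L=\sum_j\sigma_j^2\operatorname{div}_j\partial_j .$$

It preserves the measure $m=dp\,d\theta\,d\phi\,\mu(d\nu)$, where $\mu=\prod\mu_j$.

### 3.2 Averaging of the dynamics

By approximation in total variation we may assume that $\rho_0$ is bounded. The law of the process is then at most a constant times its stationary law under $m$. Fix $T>0$ and $G\in C_c^\infty(\mathbb R)$.

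**Choice of correctors.** For each cluster choose $f_j\in\mathcal S$, depending on $\delta$, for the parameter $k_j=\kappa/\sigma_j^2$. Write $\xi_j$, $J_j=k_jBf_j$ and $r_j=J_j-\xi_j$, all evaluated at $(y_j,\theta_j,\phi_j)$.

Below, $C$ is independent of $\delta$, and $C_*$ denotes $C$ times a power of $2+\kappa+\max_j\Lambda(f_j)$. Only finitely many absolute powers occur. By Proposition 1 we can arrange that

$$\|r_j\|\to0,\qquad\|\xi_j\|^2\to w_j,\qquad \int J_j=(J_j,\xi_j)\to w_j,\qquad C_*\le C\delta^{-1/8}.\tag{9}$$

If $\kappa_0<\infty$, we move slowly enough along a sequence given by (a). If $\kappa_0=\infty$, we use (c), and this fixes $\gamma$.

**Averaging estimates.** Let

$$[h]^2=\mathbb E\sup_{t\le T}\Big|\int_0^th\,ds\Big|^2,\qquad \bar h=\int h\,d\mu,\qquad e_j=\frac1{\delta+|p-\nu_j|}.$$

We write $h\simeq h'$ when $[h-h']\to0$. If $n=1$, we add an idle second frequency so that the next statement applies.

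**Lemma 2.** *The following hold for functions supported in a fixed strip $|p|\le K$.*

(i) *If $g$ is $C^1$ with $g$ and $\partial_jg$ bounded, then $[\operatorname{div}_jg]\le C\delta^{1/2}\|g\|_{L^2(m)}$.*

(ii) *If $j\ne l$ and $|h|\le A\langle\nu_j\rangle^2\langle\nu_l\rangle^2e_je_l$, then $[h]\le CA\log^2\delta$. If $h$ depends on no other frequency, then $[h-\bar h]\le CA\delta^{1/4}$.*

(iii) *Suppose $g(p,\theta,\phi)$ has zero mean in some $\theta_l$, or depends only on $(p,\phi_l)$ and has zero mean in $\phi_l$. Then $[g]\le C_*\delta^{1/2}\|g\|_{C^1}$.*

(iv) *Suppose $|h|+|\nabla_{\theta,\phi}h|\le C_*\langle y\rangle^{-2}$, and let $g(p,\nu_j)$ be a fixed smooth function, affine in $\nu_j$. Then*
$$\delta^{-1}h(y_j,\theta_j,\phi_j)\,g(p,\nu_j)\simeq g(p,p)\,\mu_j(p)\int h .$$

The proof is in Appendix C.

**The corrected momentum.** Let $\eta(y)$ be smooth and equal to $1/y$ for $|y|\ge1$, and put $U_l=\eta(y_l)V_l$. Define

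$$M=p+\delta\sum_j(f_j-y_j)-\delta\sum_{j\ne l}\xi_jU_l .\tag{10}$$

Then $|M-p|\le C_*\delta$. The last sum removes the leading effect of cluster $l$ on a particle interacting with cluster $j$. Differentiation gives

$$YM=\delta\sum_jX_jf_j+\delta\sum_{j\ne l}R_{jl},\qquad\partial_jM=\xi_j+E_j,$$

where

$$R_{jl}=\xi_j\big[(1-y_l\eta(y_l))V_l'-\Omega_l\partial_{\phi_l}U_l\big]-U_l\,(y_j\partial_{\theta_j}+\Omega_j\partial_{\phi_j})\xi_j+F\,(\partial_{y_j}+\partial_{y_l})(\xi_jU_l),$$

$$E_j=\sum_{l\ne j}\big(U_l\,\partial_y\xi_j+\xi_l\,\partial_yU_j\big).$$

Since $\xi_j$ and its derivatives up to order two are bounded by $C_*\langle y_j\rangle^{-2}$,

$$|R_{jl}|+|\nabla_{\theta,\phi}R_{jl}|\le\frac{C_*}{\langle y_j\rangle\langle y_l\rangle},\qquad|E_j|\le\frac{C_*}{\langle y_j\rangle^2}\sum_{l\ne j}\frac1{\langle y_l\rangle}.\tag{11}$$

Moreover, *$R_{jl}$ has zero mean in $\theta_l$*, because each term depends on $\theta_l$ only through $V_l$, $V_l'$, $\partial_\phi V_l$ or $V_lV_l'$. These facts hold everywhere, including where the clusters overlap.

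Using $\kappa X_jf_j=\sigma_j^2\partial_yJ_j=-\delta\sigma_j^2\partial_jJ_j$, we obtain the exact identity

$$\begin{aligned}\mathcal L\,G(M)={}&\sum_j\frac{\sigma_j^2}{\delta}J_j\Big[G''(M)\,\partial_jM+G'(M)\frac{\mu_j'}{\mu_j}\Big]+\frac{\kappa}{\delta^2}G'(M)\sum_{j\ne l}R_{jl}\\&+\sum_j\frac{\sigma_j^2}{\delta}\operatorname{div}_j\big[G'(M)(E_j-r_j)\big].\end{aligned}\tag{12}$$

All terms vanish outside a fixed strip $|p|\le K$. We treat the three sums in reverse order.

*Third sum.* On the strip, the $L^2(m)$ norms of $r_j$ and $E_j$ are at most $\delta^{1/2}\|r_j\|$ and $C_*\delta$. By (i), the seminorm of this sum is at most $C\max_j\|r_j\|+C_*\delta^{1/2}$, which tends to zero.

*Second sum.* Replacing $G'(M)$ by $G'(p)$ produces errors bounded by $C_*\delta e_je_l$, which are negligible by (ii). Also by (ii), $h=\kappa\delta^{-2}G'(p)R_{jl}$ may be replaced by $\bar h$.

The function $\bar h$ has zero mean in $\theta_l$. Its $C^1$ norm is at most $C_*\log^2\delta$, since after the substitution $\nu=p-\delta y$ a derivative in $p$ falls on $G'$ or on the Gaussian densities. Hence $\bar h\simeq0$ by (iii).

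*First sum.* By (11) and (ii), we may replace $M$ by $p$ and $\partial_jM$ by $\xi_j$. By (iv) and (9), the sum is then equivalent to

$$\sum_j\sigma_j^2w_j(\mu_jG''+\mu_j'G')=(DG')'.$$

The same replacements give $\delta^{-1}\sum_j\sigma_j^2G'(M)^2(\partial_jM)^2\simeq DG'^2$. Itô's formula for $G(M)$ therefore yields a continuous martingale $N^G$ such that

$$G(p_t)-G(p_0)-\int_0^t(DG')'(p_s)\,ds=N^G_t+o(1),\qquad\langle N^G\rangle_t=2\int_0^t(DG'^2)(p_s)\,ds+o(1).\tag{13}$$

The errors tend to zero in mean square, uniformly on $[0,T]$.

**Passage to the limit.** The brackets in (13) are tight. Hence so are the martingales $N^G$ and the processes $G(p)$. It follows that $p$ is tight as a process in $\mathbb R\cup\{\infty\}$, and that every limit point solves the martingale problem for $G\mapsto(DG')'$.

Take $G=1$ near $0$ and use the test functions $G(\cdot/R)$ with $R\to\infty$. Optional stopping shows that $\infty$ is never reached. Since $D$ is smooth and positive with bounded derivatives, the martingale problem has a unique solution $P$.

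Now take two particles with independent initial points and the same environment. Given $\omega$ they are independent, and by Liouville's theorem their densities stay bounded by $\|\rho_0\|_\infty$. By (11), $\int|\partial_jM|\,dp\,dq\le C_*\delta$. The expected total variation of the cross bracket of their martingales is therefore at most $C\delta^{-1}(C_*\delta)^2$, which tends to zero.

In the limit the two families of martingales are orthogonal. The pair thus solves the martingale problem for the sum of the two generators, and converges to two independent copies of $P$. For a bounded continuous functional $\Phi$,

$$\mathbb E\big[\mathbb E(\Phi(p)\mid\omega)^2\big]=\mathbb E[\Phi(p)\Phi(p')]\to(\mathbb E\,\Phi(P))^2 .$$

So the conditional expectation converges in mean square to $\mathbb E\,\Phi(P)$. We have proved our main result, which we state in the original time.

**Theorem 1.** *For any finite family of clusters, in the limit (8), the conditional law of $(p(t/\delta))_{t\ge0}$ given the environment converges in probability, for the weak topology on $C([0,\infty))$, to the law of*

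$$dP=D'(P)\,dt+\sqrt{2D(P)}\,dW,\qquad D(p)=\sum_j\sigma_j^2\,w_j\!\left(\kappa_0/\sigma_j^2\right)\mu_j(p),\tag{14}$$

*started from the $p$-marginal of $\rho_0$.*

We make three comments.

1. *Exit times.* Exit times from intervals are almost surely continuous functionals of $P$. So if $\tau$ is the exit time of $p$ from $(a,b)$, then $\delta\tau$ converges in law. From $p$, the limiting probability of leaving through $b$ is $\int_a^pD^{-1}\big/\int_a^bD^{-1}$. The Laplace transform of the limit law solves $(Du')'=\alpha u$ with $u(a)=u(b)=1$. As $P$ is recurrent, convergence also holds for the first passage time at $p=0$ studied in [1].

2. *Independence of $\epsilon$.* Throughout the range $\delta^{3+\gamma}\le\epsilon\ll\delta^3$ the limit is the same, with widths given by (5). This proves, for narrow resonances, the insensitivity to $\epsilon$ observed numerically in [1].

3. *Additivity.* The clusters meet many times on the time scale $1/\delta$, and they create resonances of all orders between them. Neither effect changes $D$.

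### 3.3 Comparison with the local diffusion model

Replace cluster $j$ by the patch $|p-\nu_j|\le\delta\ell_j/2$, with $\ell_j>0$. On $L^2(dp\,\mu(d\nu))$, let $\Pi$ average in $p$ over each connected component of the union of the patches. With time step $h$, the model of [1] evolves the joint density of $(p,\nu)$ by $\Pi e^{hL}$.

Kato's product formula [13] states that $(\Pi e^{tL/N})^N$ converges strongly as $N\to\infty$. The limit $T_t^\delta$ is the semigroup of the closed form

$$\mathcal E(u)=\sum_j\sigma_j^2\|\partial_ju\|^2\quad\text{restricted to }\{\Pi u=u\},$$

and it vanishes on the orthogonal complement of the form domain.

**Theorem 2.** *For $g\in L^2(dp\,\mu(d\nu))$ and $t>0$, the function $T^\delta_{t/\delta}g$ converges in $L^2$ as $\delta\to0$. The limit is the solution of (2) with initial value $\bar g$ and $w_j=\ell_j$.*

*Proof.* By Mosco's theorem [14], it suffices to compare $\delta^{-1}\mathcal E$ with the form $\int Du'^2dp$ on functions of $p$. We need a lower bound along weakly convergent sequences, and an upper bound along one strongly convergent sequence.

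*Lower bound.* Let $u_\delta\rightharpoonup u$ with $\mathcal E(u_\delta)\le C\delta$. The Gaussian Poincaré inequality shows that $u=u(p)$. Average $u_\delta$ over all frequencies except $\nu_j$. On patch $j$ the result is a function $c_\delta(\nu_j)$, so

$$\|\partial_ju_\delta\|^2\ge\delta\ell_j\int c_\delta'^2\,\mu_j .$$

Sobolev's inequality in $\nu_j$, evaluated at $\nu_j=p$, gives $c_\delta-\bar u_\delta\to0$ in $L^2_{\rm loc}$. Thus $c_\delta\rightharpoonup u$ locally. Lower semicontinuity and summation over $j$ give $\liminf\delta^{-1}\mathcal E(u_\delta)\ge\int Du'^2$.

*Upper bound.* It suffices to treat $G\in C_c^\infty$, which is a core of the limit form. Fix a large $R$ and $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For an interval $[a,b]$ of length $O(\delta)$ with midpoint $c$, put

$$\Psi_{[a,b]}(x)=x-\big(\operatorname{median}(a,x,b)-c\big)\,\zeta\big((x-c)/\delta R\big).$$

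This map is nondecreasing, constant on $[a,b]$, and uniformly Lipschitz in $(x,a,b)$. Let $M_0(p)=p$ and $M_j=\Psi_{M_{j-1}(\text{patch }j)}\circ M_{j-1}$. Then $M_n$ is constant on every patch, $|M_n-p|\le C\delta$, and $|\nabla_\nu M_n|\le C$.

The part of the support of $G(M_n)$ where $p$ is within $C\delta R$ of two centres has measure $O(\delta^2R^2)$. Elsewhere $\partial_jM_n$ equals $1$ on patch $j$, is $O(1/R)$ on an interval of length $O(\delta R)$, and otherwise vanishes. Hence

$$\limsup_{\delta\to0}\delta^{-1}\mathcal E(G(M_n))\le\int DG'^2+C/R .$$

Let $R\to\infty$ slowly. ∎

By Theorems 1 and 2, the local diffusion model gives the exact limiting transport when $\ell_j=w_j$. The correct width is (4), and no chaotic region has to be measured.

### 3.4 The local diffusion model with white noise

For a single patch, [1] defines a jump process when $\nu$ is smoothed over a correlation time $\tau_c$. A particle inside the patch leaves through the trailing edge at a rate equal to $|\dot\nu|$ divided by the width. This rate diverges as $\tau_c\to0$, and the existence of a limit was left open.

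We allow any patch $\mathcal R_t=[a_t,b_t]$, possibly of varying width, and a bounded initial momentum density $\rho_0$. Let $S_{s,t}=\bigcup_{s\le u\le t}\mathcal R_u$. For $p\in S_{0,t}$, let $g_t(p)$ be the last time up to $t$ at which the patch contains $p$.

If $c(t)$ is the density in the patch, a point keeps the value it had when the patch left it. Together with conservation of mass, this gives

$$\rho_t(p)=\begin{cases}c(g_t(p)),&p\in S_{0,t},\\ \rho_0(p),&p\notin S_{0,t},\end{cases}\qquad\int_{S_{0,t}}c(g_t(p))\,dp=\int_{S_{0,t}}\rho_0\,dp .\tag{15}$$

The jump process satisfies (15), because its exit rate deposits exactly the density $c$ behind the patch. So does the time-stepping scheme, viewed as a left-continuous step path. No derivative of the path appears in (15).

**Theorem 3.** *Let $a_t<b_t$ be continuous on $[0,T]$. Then (15) has a unique bounded measurable solution $c$, and $c$ is continuous. If continuous or step paths converge uniformly to $(a,b)$, their solutions converge uniformly to $c$, and their densities converge to $\rho_t$ in $L^1$ for every $t$.*

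*Proof.* Suppose that the difference of two solutions vanishes on $[0,t_0]$, as it does for $t_0=0$. On a further interval of fixed length, $|S_{t_0,t}|\le\frac32|\mathcal R_t|$. There (15) bounds the difference by half its supremum, so it vanishes. This proves uniqueness.

Consider solutions bounded by $\|\rho_0\|_\infty$, as those of step paths are. The mass in $S_{s,t}$ is the same at times $s$ and $t$, so

$$|S_{s,t}|\,|c(t)-c(s)|\le2\|\rho_0\|_\infty\big(|S_{s,t}\setminus\mathcal R_s|+|S_{s,t}\setminus\mathcal R_t|\big).$$

Along uniformly convergent paths, a subsequence of the solutions therefore converges uniformly to a continuous function.

For $p>b_t$, $g_t$ is the generalized inverse of the monotone function $s\mapsto\max_{[s,t]}b$, and similarly for $p<a_t$. So the last-visit times converge for all but countably many $p$. Dominated convergence shows that the limit solves (15) and that the densities converge.

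Step approximations give existence and the bound $\|\rho_0\|_\infty$ for continuous paths. Uniqueness gives convergence of the whole sequence. ∎

The limit $\tau_c\to0$ thus exists for every regularization whose paths converge uniformly, and it equals the limit of the time-stepping scheme. A related pathwise formula for one-sided sticky Brownian motion is due to Warren [15].

## 4 Conclusion

For narrow resonances, transport in the chaotic system of Bouchet and Woillez obeys the closed equation (2) for typical realizations of the noise. The coefficient comes from one variational problem per cluster and includes both transport mechanisms. The local diffusion model has the same limit with these widths, and for one patch it is well defined along every continuous path.

Theorem 1 does not treat $\epsilon\to0$ at fixed $\delta$, or initial conditions concentrated at a point. Nor does it describe excursions comparable to the resonance width, for which [1] found higher-order resonances to be important. We have not optimized $\gamma$.

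## Appendix A. The cell problem

We use Hardy's inequalities: $\|y^{-1}\int_0^yg\|\le2\|g\|$, and $\|\int_{-\infty}^ys\|\le2\|ys\|$ when $\int s\,dy=0$.

**Adjusting the integral in $y$.** Take $b_1,b_2\in C_c^\infty(-1,1)$, with $b_1$ odd, $b_2$ even and $\int yb_1=\int b_2=1$. For $h(\theta,\phi)$ of zero mean put

$$u_h=b_1\,\partial_\theta\Delta^{-1}h+\Omega^{-1}b_2\,\partial_\phi\Delta^{-1}h .$$

Then

$$\int Xu_h\,dy=h,\qquad\|u_h\|_{H^1}+\|\partial_y^2u_h\|\le C\|h\|.\tag{A1}$$

If $f$ is smooth and equals $I$ for large $|y|$, then $h=\int Xf\,dy$ has zero mean, because $\iint V_\theta I\,d\theta\,d\phi\to0$ as $|y|\to\infty$. Thus $f-u_h\in\mathcal S$.

Let $\mathcal S_0=\mathcal S-f_0$. It consists of the $u\in C_c^\infty$ with $\int Xu\,dy=0$, and we define $Bu$ as before.

**Three elementary facts.** For $f,g\in\mathcal S$ we have $\int X(fg)=0$, since $I^2=y^2+2V+O(1/y)$ makes the boundary terms vanish. Integration by parts in $y$ gives

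$$(\xi_f,Bg)+(\xi_g,Bf)=\int Bf+\int Bg .\tag{A2}$$

For $u\in\mathcal S_0$ we have $(u_y,Bu)=-(u,Xu)=0$, so

$$\|r_{f+u}-r_f\|^2=\|u_y+kBu\|^2=\|u_y\|^2+k^2\|Bu\|^2 .\tag{A3}$$

Finally, for $u\in\mathcal S_0$, with $c$ the mean of $u(0,\cdot)$,

$$\|(u-c)/\langle y\rangle\|\le C(\|u_y\|+\|Bu\|).\tag{A4}$$

To see this, write $u-c=h+v$ with $v=\int_0^yu_y$. Then $\|h\|^2=(h,Xu_h)=(Bu,\partial_yu_h)-(v,Xu_h)$. Apply (A1) and Hardy's inequality.

**A Liouville property.** *If $k\neq0$, $\mathcal Av=0$, and $v_y$ and $v/\langle y\rangle$ are in $L^2$, then $v_y=0$.*

The fields $\partial_y$, $[\partial_y,X]=\partial_\theta$ and $X$ span the tangent space, so $v$ is smooth by Hörmander's theorem. Let $\zeta=\zeta_0(f_0/R)$, where $\zeta_0\in C_c^\infty$ equals $1$ near $0$. Then $|\zeta_y|\le C/R$ and $|X\zeta|\le C/R^4$, both supported where $|y|$ is comparable to $R$. Hence

$$\int\zeta^2v_y^2=-2\int\zeta\zeta_yvv_y-\frac k2\int v^2X(\zeta^2)\longrightarrow0 .$$

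**Density.** *For $k\ne0$, the functions $u_y+kBu$ with $u\in\mathcal S_0$ are dense in $L^2$.*

Let $g$ be orthogonal to them, and put $v_0=\int_0^yg$. Then $(v_0,\mathcal Au)=0$ for $u\in\mathcal S_0$. For any $u\in C_c^\infty$, with $h=\int Xu\,dy$, it follows that $(v_0,\mathcal Au)=(v_0,\mathcal Au_h)$.

By (A1) this is a bounded functional of $h$, so it equals $-k\int ch$ for some $c\in L^2(\mathbb T^2)$. Then $v=v_0+c$ solves $(\partial_y^2-kX)v=0$, and the Liouville property gives $g=0$.

**Proof of Proposition 1(a).** Density gives $f_i\in\mathcal S$ with $r_{f_i}\to0$. By (A3), $\xi_{f_i}$ and $kBf_i$ converge to the same $\xi$, and $\|\xi_f-\xi\|\le\|r_f\|$ for all $f\in\mathcal S$. The case $g=f$ of (A2) is the identity in (a). It gives $k\int Bf_i\to\|\xi\|^2$.

With $-k$ in place of $k$ we get $f_i^*$ such that $\xi_{f_i^*}\to\xi^*$ and $kBf_i^*\to-\xi^*$. Apply (A2) with $g=f_i$ and with $g=f_i^*$, subtract, and pass to the limit:

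$$(\xi_f,\xi+\xi^*)+(kBf,\xi-\xi^*)=\|\xi\|^2+\|\xi^*\|^2\qquad(f\in\mathcal S).$$

Taking $f=f_i$ shows that $\|\xi^*\|=\|\xi\|$. The Cauchy–Schwarz inequality then gives $\|\xi_f\|^2+k^2\|Bf\|^2\ge\|\xi\|^2$. Equality is approached by $f=(f_i+f_i^*)/2$. So $w(k)=\|\xi\|^2$.

**Proof of Proposition 1(b).** Monotonicity is clear from (4).

Let $f$ be a first integral with $\xi_f=1-f_y\in L^2$. Density with $k=1$ gives $g_i\in\mathcal S$ with $Bg_i-\xi_{g_i}\to-\xi_f$. By (A3) and (A4), the $g_i$ converge up to constants to some $g$ with $\mathcal Ag=f_{yy}=\mathcal Af$. The Liouville property gives $g_y=f_y$. Hence $\xi_{g_i}\to\xi_f$ and $Bg_i\to0$, so $w(k)\le\|\xi_f\|^2$ for every $k$. Appendix B constructs such an $f$, so $w$ is bounded.

Conversely, almost minimizers of (4) have $Bf\to0$ as $k\to\infty$. By (A4), a subsequence converges weakly, up to constants, to a first integral with $\|1-f_y\|^2\le w(\infty)$. This proves (5).

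If $w(k)=0$, the same compactness gives a first integral $y+c(\theta,\phi)$. Then $yc_\theta+\Omega c_\phi=V_\theta$, which forces $c_\theta=0$ and $V=0$. So $w$ is positive.

## Appendix B. Finiteness of the width and size of the correctors

**A first integral of finite energy.** We use the following form of the KAM theorem with smooth interpolation of the invariant circles [16, 17].

> Let $\Phi_0(\theta,x)=(\theta+\rho(x),x)$, where $\rho$ is real analytic and $|\rho'|$ is bounded above and below on a fixed complex neighbourhood of $[-1,2]$. There are $r$ and $b>0$ with the following property. If a smooth exact symplectic map is $\beta$-close to $\Phi_0$ in $C^r$, with $\beta$ small, then it leaves invariant the circles $\{S=s\}$, $s\in K$. Here $\|S-x\|_{C^1}\le C\beta^b$, and $K\subset[0,1]$ is closed with $|K|\ge1-C\beta^b$. The constants depend only on the bounds on $\rho'$.

For large $|y|$ the angle $\theta$ is fast. A term $R=O(y^{-i})$ of zero $\theta$-mean in the Hamiltonian is removed by the generating function $y^{-1}\partial_\theta^{-1}R$, leaving a remainder $O(y^{-i-1})$.

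Fix $N_0>1/b$. After $N_0$ such steps we have symplectic coordinates $(\tilde y,\tilde\theta)$, periodic in $\phi$ and $O(1/y)$-close to $(y,\theta)$ with all derivatives. In them the Hamiltonian is $\tilde y^2/2+h(\tilde y,\phi)+O(\tilde y^{-N_0})$, with $h$ a polynomial in $1/\tilde y$.

The theorem applies to the period map on each strip $i\le\tilde y\le i+1$, for large $|i|$, with $\beta=O(|i|^{-N_0})$. It gives $S_i$ and $K_i$. Trim $K_i$ by $C\beta^b$ at both ends so that circles from different strips are disjoint.

On the section $\phi=0$, let $f$ be the signed Lebesgue measure of the labels $s$ whose circles lie between the given point and $y=0$. This function is locally Lipschitz and invariant. Extend it by the flow.

In strip $i$, $f_y=\mathbf 1_{K_i}(S_i)\,\partial_yS_i$, where $S_i$ has been transported by the flow for at most one period. We have $\partial_yS_i=1+O(|i|^{-1})$. Therefore

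$$\|1-f_y\|^2\le C+C\sum_{i\neq0}\big(|i|^{-2}+|i|^{-N_0b}\big)<\infty .$$

**Proof of Proposition 1(c).** Take $f_0+u\in\mathcal S$ whose residual $r$ has $\|r\|\le1/k$. By (a) and (b), $\|u_y\|+\|Bu\|\le C$. By (A4), after subtracting a constant from $u$, we also have $\|u/\langle y\rangle\|\le C$.

*Cutting off.* Let $\zeta=\zeta_1(\log|f_0|/\log k)$, where $\zeta_1$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Its derivatives are supported in $k/2\le|y|\le2k^2$ and satisfy

$$|y\zeta_y|+|y^2\zeta_{yy}|\le C/\log k,\qquad|X\zeta|\le Cy^{-4}.$$

For $v=\zeta u$ we have $\mathcal A(f_0+v)=\partial_y(\zeta r)+s$, where

$$s=(1-\zeta)\mathcal Af_0+\zeta_y(2u_y-r)+u\,\mathcal A\zeta .$$

Since $|\mathcal Af_0|\le Ck\langle y\rangle^{-3}$, we get $\|\langle y\rangle s\|\le C/\log k$. Also $\|v\|\le Ck^2$ and $\|v_y\|\le C$.

*Smoothing.* Convolve $v$ with a smooth kernel $\varrho$ of width $\ell=k^{-6}$ in the angles and $\ell^2$ in $y$. The commutators of this convolution with $y\partial_\theta$ and $V_\theta\partial_y$ give

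$$\|X(\varrho*v)-\varrho*Xv\|\le C\ell(\|v\|+\|v_y\|).$$

Multiplied by $k\langle y\rangle$, this error is $O(k^5\ell)$. Similarly, $\|\langle y\rangle(\mathcal Af_0-\varrho*\mathcal Af_0)\|\le Ck\ell$. Hence

$$\mathcal A(f_0+\varrho*v)=\partial_yr'+s',\qquad\|r'\|\le C/k,\qquad\|\langle y\rangle s'\|\le C/\log k,$$

with $r'$ compactly supported.

*Returning to $\mathcal S$.* Put $h=\int X(f_0+\varrho*v)\,dy=k^{-1}\int s'\,dy$, and $f=f_0+\varrho*v-u_h\in\mathcal S$. By (A1), the function $s''=s'-\mathcal Au_h$ has zero integral in $y$ and satisfies $\|\langle y\rangle s''\|\le C/\log k$.

Since $r_f=r'+\int_{-\infty}^ys''$, Hardy's inequality gives $\|r_f\|\le C/\log k$. The support and the derivatives of $\varrho*v$, and hence of $u_h$, are bounded by fixed powers of $k$. ∎

## Appendix C. Proof of the averaging estimates

We first show that, for $h\in L^2(m)$,

$$\Big|\int hu\,dm\Big|\le A\|\nabla_\nu u\|_{L^2(m)}\ \text{ for all }u\quad\Longrightarrow\quad[h]\le C\delta^{1/2}A .\tag{C1}$$

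The hypothesis gives $\bar h=0$, and $h=L\psi$ with $\|\nabla_\nu\psi\|\le CA$. By the spectral gap of $L$ and approximation in $L^2(m)$, we may take $\psi$ polynomial in $\nu$ with $C_c^\infty$ coefficients.

Under the stationary law, the process reversed at time $T$ has generator $-\kappa\delta^{-3}Y+\delta^{-1}L$. Adding the forward and backward Itô formulas cancels $Y$:

$$2\delta^{-1}\int_0^tL\psi\,ds=-N_t-(\hat N_T-\hat N_{T-t}).$$

The martingales $N$ and $\hat N$ have second moments at most $C\delta^{-1}A^2$. Doob's inequality proves (C1).

**(i)** Integrate by parts in $\nu_j$ and apply (C1).

**(ii)** Suppose first that $h$ depends on no frequency other than $\nu_j,\nu_l$. In (C1) we may then average $u$ over the others. At fixed $(p,\theta,\phi)$, Gaussian integration by parts and the Poincaré inequality give

$$\|(u-\bar u)\sqrt{\mu_j\mu_l}\|_{H^1(\mathbb R^2)}\le C\|\nabla_\nu u\|_{L^2(\mu)} .$$

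Now $H^1(\mathbb R^2)\subset L^8$, and $\|h\sqrt{\mu_j\mu_l}\|_{L^{8/7}}\le CA\delta^{-1/4}$. By Hölder's inequality and (C1), $[h-\bar h]\le CA\delta^{1/4}$. Direct integration gives $|\bar h|\le CA\log^2\delta$. For a general $h$, apply these two bounds to its majorant.

**(iii)** In the first case write $g=\partial_{\theta_l}\hat g$ with $\|\hat g\|_{C^1}\le C\|g\|_{C^1}$, and put $\psi=(\nu_l^*-\nu_l)\hat g$. The $\mu$-mean of $(\nu_l^*-\nu_l)(p-\nu_j)$ is $\sigma_l^2$ for $j=l$ and zero otherwise. Hence

$$\kappa^{-1}\delta^4\mathcal L\psi=\sigma_l^2g+h,\qquad\bar h=0,\qquad\|h\|_{L^2(m)}\le C_*\|g\|_{C^1}.$$

By (C1) and the Poincaré inequality, $[h]\le C_*\delta^{1/2}\|g\|_{C^1}$. By Itô's formula, $[\mathcal L\psi]\le C\delta^{-1/2}\|g\|_{C^1}$. The claim follows.

In the second case write $g=\partial_{\phi_l}\hat g$. Then $\kappa^{-1}\delta^3\mathcal L\hat g=\Omega_lg-\delta F\partial_p\hat g$, and it suffices to integrate in time.

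**(iv)** On the strip, $\delta^{-1}\langle y_j\rangle^{-2}\le C\langle\nu_l\rangle e_je_l$ for $l\ne j$. By (ii) and (9), the function may be replaced by its $\mu$-mean, which is

$$\int h(y,\theta_j,\phi_j)\,g(p,p-\delta y)\,\mu_j(p-\delta y)\,dy=g(p,p)\,\mu_j(p)\int h\,dy+O(C_*\delta|\log\delta|).$$

Two applications of (iii) replace $\int h\,dy$ by its mean over $\theta_j$ and then over $\phi_j$. ∎
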